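# Optimal recovery of correlations and periodicities from overlapping tree ring series through wavelets

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, up to constant factors, how accurately the Hurst exponent and the periodicities of a common signal can be recovered from overlapping tree ring series. Each tree has its own unknown growth curve and its own noise, which may be more persistent than the signal. A cross-wavelet method attains the minimax error for the exponent and the minimax detection threshold for a cycle. Matching lower bounds hold uniformly in record length, segment lengths and replication, for collections that cover the record evenly. If the growth curves are polynomials on the logarithmic scale, the exponent is recovered at a polynomial rate even from segments of bounded length. If they are only approximately polynomial, there is an error floor, whose order we find.

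## I. Introduction

Tree rings extend the climate record far beyond the instrumental period. A long chronology, however, is assembled from shorter series, each containing a biological trend. Removing these trends also removes part of the slow climate variation by which long-range correlation is defined.

Panigrahi, Manimaran, Anantha Lakshmi and Yadav [1] applied wavelets to two standardized Himalayan chronologies. They reported periods of 11, 22 and 42 years and Hurst exponents near 0.73, without error bounds. Scaling exponents continue to be estimated from tree ring records [2,3]. Tree ring reconstructions can be much more persistent than other climate records [4], and independent noise lowers their signal-to-noise ratio at long time scales [5].

Cook et al. [6] named the loss of long periods the *segment length curse*. Regional curve standardization [7] addresses it by assuming a shared growth curve, and signal-free standardization [8] reduces the distortion caused by curve fitting. The closest model to ours is that of Schofield et al. [9], who fit individual log-linear growth curves and a common signal jointly by Bayesian methods. To our knowledge, no optimality theory is available for the Hurst exponent or for cycles in such a model.

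For one directly observed series of length $n$, the best rate for the exponent is $n^{-\beta/(2\beta+1)}$, where $\beta$ measures the accuracy of the spectral power law [10]. Wavelet estimators attain it [11]. Extensions treat additive noise [12,13] and level shifts or trends [14]. These results concern a single series covering the whole time span.

Our aim is to solve the problem for overlapping segments. Theorem 1 gives the minimax rate for the Hurst exponent, with the classical rate as one of four regimes. Theorem 2 gives the smallest detectable amplitude of a cycle, including cycles longer than every segment.

Several ingredients have precedents. Averaging differenced records goes back to the first difference method for weather stations [15]. Replicate records are used to separate signal from noise in [5]. Selecting a scale by thresholding wavelet energy follows Gloter and Hoffmann [13]. The new steps are a smooth splicing of the trees that leaves the signal undistorted (Lemma 1) and an information inequality showing that its noise has the least possible order (Lemma 3).

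Section II introduces the wavelets. Section III describes the model and the chronology. Section IV contains the theorems, their consequences and their proofs, and Section V concludes.

## II. Wavelet transform

For a sequence $v$ on $\mathbb Z$, put $\hat v(\omega)=\sum_t v(t)e^{-\mathrm i\omega t}$ and $\Delta v(t)=v(t+1)-v(t)$. Write $\|v\|$ for the $\ell^2$ norm and $\|v\|_I$ for its restriction to a set $I$. Frequency integrals run over $[-\pi,\pi]$.

Fix integers $p,K\ge1$ and numbers $\beta>0$, $B\ge p+1$, $0<d_0<1/2$ and $0\le\nu<1/2$. Constants in $\lesssim$ and $\asymp$ may depend on these, on the smooth functions chosen below, and on the fixed numbers $R,\gamma,\vartheta$ where they occur. They depend on nothing else.

Choose a smooth function $0\le\varphi\le1$, supported in $(1,2)$ and equal to 1 on $[5/4,7/4]$. For a scale $s\ge1$, define a wavelet and its $p$-th primitive by

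$$
\hat\psi_s(\omega)=\sqrt s\,\varphi(s\omega),\qquad 
\hat\Psi_s(\omega)=\frac{\hat\psi_s(\omega)}{(e^{\mathrm i\omega}-1)^p}.
$$

Then $\psi_s*x=\Psi_s*\Delta^px$. The $k$-th derivative of $\hat\Psi_s$ is $O(s^{p+k+1/2})$, and its support has length at most $1/s$. Integration by parts gives, for every $k$,

$$
|\Psi_s(t)|\le C_k s^{p-1/2}(1+|t|/s)^{-k}.\tag{1}
$$

In particular,

$$
\|\Psi_s\|^2\lesssim s^{2p},\qquad \sup|\hat\Psi_s|^2\le\|\Psi_s\|_1^2\lesssim s^{2p+1}.\tag{2}
$$

The common signal is $S+X$. Its periodic part is

$$
S(t)=\sum_{k}A_k\cos(\omega_kt+\phi_k),
$$

with at most $K$ terms. The frequencies $\omega_k\in[0,\pi]$, the phases and the amplitudes $0<A_k\le n^B$ are unknown. No separation of the frequencies is assumed.

Call a scale $s$ *clean* if no $\omega_k$ lies in $(1/s,2/s)$. At a clean scale, $\psi_s*S=0$. At most $K$ of the scales $s,2s,4s,\dots$ are not clean.

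The random part $X$ is a centered stationary Gaussian process with covariances $\int e^{\mathrm i\omega t}f(\omega)\,d\omega$, where

$$
\big||\omega|^{2d}f(\omega)-b\big|\le B|\omega|^\beta,\qquad B^{-1}\le b\le B,\qquad |d|\le d_0.\tag{3}
$$

Its Hurst exponent is $H=d+1/2$. Its wavelet power is

$$
P(s)=\mathbb E|\psi_s*X(0)|^2=b\,s^{2d}\,\big(1+O(s^{-\beta})\big)\int_1^2\varphi(x)^2x^{-2d}dx .\tag{4}
$$

Fix $s_0=2^{j_0}$ with $B(2/s_0)^\beta\le1/(2B)$. For $s\ge s_0$, the error factor in (4) lies in $[1/2,3/2]$, so $P(s)\asymp s^{2d}$.

## III. Tree ring model and chronology preparation

Tree $i$ is observed on an interval $I_i\subset\{1,\dots,n\}$ of $L_i$ years. Its logarithmic ring widths are

$$
y_i(t)=g_i(t)+S(t)+X(t)+\varepsilon_i(t),\qquad t\in I_i.\tag{5}
$$

The process $X$, the individual noise series $\varepsilon_i$, and the whole family $(g_i)$ are mutually independent.

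The growth curves may be deterministic or random, and may depend on one another. We assume only that

$$
\mathbb E|\Delta^pg_i(t)|^2\le\delta^2\tag{6}
$$

wherever the difference is defined, with $0\le\delta\le1$. Thus each tree may carry an arbitrary polynomial of degree less than $p$. The case $p=2$, $\delta=0$ is exponential decline of ring width with an individual level and rate, as in [9].

The noise is centered, and for every $v$ supported in $I_i$,

$$
\mathbb E\Big|\sum_tv(t)\varepsilon_i(t)\Big|^2\le B\int|\hat v(\omega)|^2|\omega|^{-2\nu}d\omega .\tag{7}
$$

It need not be Gaussian, stationary or identically distributed across trees. We allow $\nu>d$.

*Ordinary standardization.* A simple case shows why a different chronology is needed. Suppose that one tree of length $L>p$ starts in each year of an infinite record. Take $S=0$, $\delta=0$ and white noise of variance $\sigma^2$. Subtract the least squares polynomial of degree less than $p$ from each series, and average the residuals by year.

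Let $\Pi$ be the orthogonal projection onto these polynomials in $\mathbb C^L$, and let $e_\omega(t)=e^{\mathrm i\omega t}$. Summing over the $L$ ages shows that the signal is filtered by $\Phi(\omega)=L^{-1}\|(1-\Pi)e_\omega\|^2$. Each residual noise vector has covariance $\sigma^2(1-\Pi)$. The chronology therefore has spectral density

$$
\Phi(\omega)^2f(\omega)+\frac{\sigma^2}{2\pi L}\Phi(\omega).
$$

Taylor expansion gives $\Phi(\omega)\sim C_{p,L}\,\omega^{2p}$ as $\omega\to0$, with $C_{p,L}>0$. The second term dominates. Reading the limiting slope as $|\omega|^{1-2H}$ gives $H=1/2-p$, whatever the true exponent is.

*Sampling design.* An *$\ell$-chain* is a set of trees such that every window of $\ell$ consecutive years of the record lies within one of them. We assume that the collection contains $m\ge2$ disjoint chains, with window lengths

$$
n\ge\ell_1=\ell_2\ge\ell_3\ge\dots\ge\ell_m\ge p+1 .
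$$

If every $\ell$-year window lies within at least $m$ trees, there are $m$ disjoint $\ell$-chains. To see this, move the window from left to right. Whenever a chain's current tree ceases to contain the window, replace it by an unused tree that does. Enough are available, because a discarded tree contains no later window.

Define

$$
q_\mu(s)=\min(\ell_\mu,s)^{2p-2\nu},\qquad N(s)=\frac{s^{2p}}{\sum_{\mu=1}^m q_\mu(s)},
$$

$$
V(s)=s^{2d}+N(s),\qquad \Gamma(s)=\delta^2s^{2p+1}.
$$

Here $N(s)$ will measure the tree noise at scale $s$, and $\Gamma(s)$ the remaining growth trend.

For the lower bounds, the chains must account for a fixed share of the collection. Let $I_i^*$ be $I_i$ extended by $L_i$ years on each side. Call the design *$R$-regular* if

$$
\sum_{i:\,t\in I_i^*}\min(L_i,s)^{2p-2\nu}\le R\sum_\mu q_\mu(s)\qquad\text{for all }t\in\mathbb Z,\ s\ge1.\tag{8}
$$

For example, suppose there are $m$ disjoint $\ell$-chains, all lengths lie in $[\ell,R'\ell]$, and each year lies in at most $R'm$ trees. Counting the rings within $2R'\ell$ years of $t$ shows that the left side of (8) has at most $5R'^2m$ terms. So (8) holds with $R=5R'^{\,2p+2}$. It also holds for any union of such collections, with different $\ell$ and $m$.

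*Splicing the trees.* Let $n\ge8p$. Choose a smooth $0\le\chi\le1$, supported in $[1/8,7/8]$ and equal to 1 on $[1/4,3/4]$. Choose a smooth $\theta\ge0$, supported in $(-1,1)$, with $\sum_k\theta(x-k)=1$.

For chain $\mu$, put $\lambda=(\ell_\mu-p)/2\asymp\ell_\mu$ and consider the blocks

$$
t\mapsto\chi(t/n)\,\theta(t/\lambda-k),\qquad k\in\mathbb Z .
$$

The support of a block, extended by $p$ years to the right, lies in an $\ell_\mu$-year window of the record. Assign each nonzero block to a tree of the chain that contains this window. Let $w_i$ be the sum of the blocks assigned to tree $i$. At most $2p+3$ blocks meet any interval $[t,t+p]$. Hence, summing over the chain,

$$
\sum_iw_i(t)=\chi(t/n),\qquad \sum_i|\Delta^kw_i(t)|^2\lesssim\ell_\mu^{-2k}\quad(0\le k\le p).\tag{9}
$$

The differenced chronology of the chain is $D_\mu=\sum_iw_i\Delta^py_i$. Let $D_s^+$ and $D_s^-$ be the weighted means of the $D_\mu$ over odd and even $\mu$, with weights proportional to $q_\mu(s)$. Since the $q_\mu$ are nonincreasing and $q_1=q_2$, each half carries at least one third of $\sum_\mu q_\mu$.

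For locations $a\in\mathcal A=[n/3,2n/3]\cap\mathbb Z$, define the coefficients and the cross-wavelet power by

$$
W^\pm(s,a)=\Psi_s*D_s^\pm(a),\qquad 
\hat P(s)=\frac1{|\mathcal A|}\operatorname{Re}\sum_{a\in\mathcal A}W^+(s,a)\overline{W^-(s,a)}.
$$

*The estimator.* Put

$$
\hat d_j=\tfrac12\log_2\frac{\hat P(2^{j+1})}{\hat P(2^j)},
$$

clipped to $[-d_0,d_0]$. Set $\hat d_j=0$ if either power is nonpositive. Define

$$
\hat H_j=\tfrac12+\operatorname*{median}_{0\le k\le4K}\hat d_{j+k},\qquad 
\bar P(s)=\operatorname*{median}_{0\le k\le2K}\hat P(2^ks).
$$

Let $\hat\jmath$ be the first $j\ge j_0$ for which $s=2^j$ satisfies

$$
s^{2\beta+1}\ge n\qquad\text{or}\qquad \bar P(s)\le s^\beta\big(\sqrt{s/n}\,N(s)+\Gamma(s)\big).\tag{10}
$$

The estimator is $\hat H=\hat H_{\hat\jmath}$. It uses only the data, the design and the constants defining the model class.

## IV. Results and discussion

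Put

$$
\rho(s)=\min\{1,s^{2d}/N(s)\},\qquad u(s)=\frac{\sqrt{s/n}}{\rho(s)}+\frac{\Gamma(s)}{s^{2d}} .
$$

The function $\rho$ is nonincreasing. Indeed, $s^{2d}/N(s)=\sum_\mu s^{2d-2p}q_\mu(s)$. If $d\le\nu$, every term is nonincreasing. If $d>\nu$, the first term is at least 1 for $s\le\ell_1$, and all terms decrease afterwards.

It follows that $u(s)/\sqrt s$ is nondecreasing. Also $u(2s)\lesssim u(s)$ and $u(s)\le s^{2p+2}(n^{-1/2}+\delta^2)$. For large $n$ and small $\delta$, there is therefore a unique $s_H\ge1$ with

$$
s_H^\beta\,u(s_H)=1 .
$$

It satisfies $s_H\le n^{1/(2\beta+1)}$, and it exceeds any prescribed constant once $n$ is large enough and $\delta$ is small enough. Define

$$
r(H)=s_H^{-\beta}.
$$

This rate is nonincreasing in $H$.

**Theorem 1 (correlations).** There are constants $n_0,\delta_0,c,C>0$ such that the following holds for $n\ge n_0$ and $\delta\le\delta_0$.

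(a) For every design and model of Section III,
$$\mathbb E|\hat H-H|\le C\,r(H).$$

(b) Suppose the design is $R$-regular and $[H,H+r(H)]\subset[\frac12-d_0,\frac12+d_0]$. Every estimator has worst-case mean absolute error at least $c\,r(H)$ over the models with exponent in $[H,H+r(H)]$. This remains true when $S=0$ and the noise is Gaussian with known law.

For cycles, consider the null hypothesis that a given scale $s$ is clean. The alternative is that exactly one $\omega_k$ lies in $(1/s,2/s)$, and that it belongs to $[5/(4s),7/(4s)]$. Its frequency and phase are unknown, and cycles outside the band are allowed under both hypotheses. Put

$$
\alpha(s)^2=V(s)\frac{\log n}{n}+\delta^2s^{2p}.
$$

**Theorem 2 (periodicities).** Fix $\gamma,\vartheta\in(0,1)$ and suppose the noise is Gaussian. There are $c,C>0$ such that the following holds for all large $n$, all $\delta\le1$ and all $1\le s\le n^{1-\gamma}$.

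(a) A test that does not use $H$ has level at most $\vartheta$, and power at least $1-\vartheta$ against amplitudes of at least $C\alpha(s)$.

(b) In an $R$-regular design, the two worst-case error probabilities of any test against amplitude $c\alpha(s)$ sum to at least $1-\vartheta$, even if $H$ is known.

*Explicit rates.* Suppose all $\ell_\mu=\ell$. Then $N(s)=m^{-1}\max(s^{2\nu},s^{2p}\ell^{2\nu-2p})$, so $s^\beta u(s)$ is comparable to a maximum of four increasing powers of $s$. Setting each equal to 1 gives

$$
r(H)\asymp\max\Big\{n^{-\frac{\beta}{2\beta+1}},\ \ (m^2n)^{-\frac{\beta}{2\beta+1+4(\nu-d)_+}},\ \ (m^2\ell^{4p-4\nu}n)^{-\frac{\beta}{2\beta+1+4p-4d}},\ \ \delta^{\frac{2\beta}{\beta+2p+1-2d}}\Big\}.\tag{11}
$$

The first term is the classical rate [10]. The other three are the costs of persistent tree noise, finite segments and imperfectly specified growth curves. For regular designs there are four consequences.

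1. **Bounded segments suffice when $\delta=0$.** Even with $\ell$ and $m$ fixed, the error decreases as a power of $n$. If $\nu\le d$, the classical rate is attainable exactly when $m\ell^{2p-2\nu}\gtrsim n^{(2p-2d)/(2\beta+1)}$. For $p=\beta=2$, $\nu=0$ and $H=3/4$, close to the value in [1], the minimax rate is $\max\{n^{-2/5},(m^2\ell^8n)^{-1/6}\}$.

2. **Cycles much longer than every segment are detectable.** For $\delta=\nu=0$, a cycle of fixed amplitude can be detected up to periods of order $\ell\,(mn/\log n)^{1/(2p)}$. Within the range of scales in Theorem 2, no test reaches a larger order.

3. **Flexible growth curves make the curse unavoidable.** The last term of (11) is independent of $n$ and $m$. If $\delta\asymp\ell^{-p}$, so that a curve may depart from a polynomial by order one within a segment, detection requires an amplitude of at least order $(s/\ell)^p$.

4. **Long segments count disproportionately.** At scales beyond $\ell_1$, the chains enter only through $\sum_\mu\ell_\mu^{2p-2\nu}$. For exponential growth curves and white noise this is a sum of fourth powers, which mean segment length does not determine.

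We now prove the upper bounds and then the lower bounds.

### Wavelet coefficients of the spliced chronology

**Lemma 1.** Let $1\le s\lesssim n^{1-\gamma}$. On $\mathcal A$,

$$
W^\pm=\psi_s*S+U+\xi^\pm+G^\pm+\zeta,\qquad U=\psi_s*X .
$$

Here $U$, $\xi^+$, $\xi^-$ and the pair $(G^+,G^-)$ are independent. For $a\in\mathcal A$, $z\in\mathbb C^{\mathcal A}$ and every $k$,

$$
\begin{aligned}
\mathbb E|U(a)|^2&\lesssim s^{2d},&\mathbb E|\langle z,U\rangle|^2&\lesssim s^{1+2d}\|z\|^2,\\
\mathbb E|\xi^\pm(a)|^2&\lesssim N(s),&\mathbb E|\langle z,\xi^\pm\rangle|^2&\lesssim sN(s)\|z\|^2,\\
\mathbb E|G^\pm(a)|^2&\lesssim\Gamma(s),&\mathbb E|\zeta(a)|^2&\le C_kn^{-k}.
\end{aligned}
$$

*Proof.* Let $\xi^\pm$ and $G^\pm$ be the contributions of the noise and the growth curves. By (9), the decomposition holds with

$$
\zeta=\Psi_s*\big((\chi(\cdot/n)-1)\Delta^p(S+X)\big).
$$

Independence holds because the chains are disjoint.

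Only years at distance at least $n/12$ from $a$ contribute to $\zeta(a)$. Since $n/s\gtrsim n^\gamma$ and $|S|\le Kn^B$, its bound follows from (1). The bounds for $U$ follow from (4) and $|\hat\psi_s|^2f\lesssim s^{1+2d}$. The weights in $D_s^\pm$ are nonnegative and sum to at most 1 in each year. Minkowski's inequality and (6) therefore give $\mathbb E|G^\pm(a)|^2\le\delta^2\|\Psi_s\|_1^2\lesssim\Gamma(s)$.

For the noise, let $v\in\ell^2$ have spectrum in $[-2/s,2/s]$, so that $\|\Delta^kv\|\le(2/s)^k\|v\|$. Fix a chain $\mu$ and put $\sigma=\min(\ell_\mu,s)$. Use independence, (7), and

$$
|\omega|^{2p-2\nu}\le\sigma^{2\nu-2p}(1+\sigma^{2p}|\omega|^{2p}).
$$

Summing over the chain gives

$$
\mathbb E\Big|\sum_{i,t}v(t)w_i(t)\Delta^p\varepsilon_i(t)\Big|^2
\lesssim\sigma^{2\nu-2p}\sum_i\big(\|w_iv\|^2+\sigma^{2p}\|\Delta^p(w_iv)\|^2\big)
\lesssim\frac{\|v\|^2}{q_\mu(s)} .
$$

The last step uses (9) and the product rule

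$$
\Delta^p(wv)(t)=\sum_{k=0}^p\binom pk\Delta^kw(t)\,\Delta^{p-k}v(t+k).
$$

Averaging the independent chains in either half, with weights proportional to $q_\mu$, gives the bound $C\|v\|^2/\sum_\mu q_\mu(s)$. Apply this to $v=\Psi_s(a-\cdot)$ and to linear combinations of these translates, and use (2). ∎

**Lemma 2.** At a clean scale $1\le s\lesssim n^{1-\gamma}$,

$$
\mathbb E|\hat P(s)-P(s)|\lesssim\sqrt{s/n}\,V(s)+\Gamma(s)\asymp s^{2d}u(s).
$$

*Proof.* Expand $\hat P$ using Lemma 1.

The covariance matrix of the real Gaussian vector $(\operatorname{Re}U,\operatorname{Im}U)$ has norm $O(s^{1+2d})$ and trace $O(ns^{2d})$. The variance of $\|U\|^2$ is at most twice their product. Thus $\|U\|^2/|\mathcal A|$ has mean $P(s)$ and standard deviation $O(\sqrt{s/n}\,s^{2d})$.

For the inner product of two different members of $\{U,\xi^+,\xi^-\}$, condition on one of them. Lemma 1 bounds the second moment by $CsV\cdot nV$. After division by $|\mathcal A|$, the mean absolute value is $O(\sqrt{s/n}\,V)$.

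In the same way, a product of one of these vectors with $G^\pm$ contributes $O(\sqrt{sV\Gamma/n})$, which is $O(sV/n+\Gamma)$. The product of $G^+$ and $G^-$ contributes $O(\Gamma)$ by Cauchy–Schwarz.

Finally, the terms containing $\zeta$ are smaller than every power of $1/n$, whereas $\sqrt{s/n}\,V\gtrsim1/n$. ∎

### Upper bounds

*Proof of Theorem 1(a).* All scales used are $O(n^{1/(2\beta+1)})$, so Lemma 2 applies.

Suppose that $2^j\ge s_0$ and $2^{j+1}$ are both clean. If both relative errors $|\hat P/P-1|$ are at most $1/2$, then (4) bounds $|\hat d_j-d|$ by a constant times the sum of these errors and $2^{-j\beta}$. Otherwise the same bound follows from clipping.

At most $2K$ of the $4K+1$ ratios defining $\hat H_j$ involve a scale that is not clean. Their median therefore lies between two of the remaining values. Consequently,

$$
\mathbb E|\hat H_j-H|\lesssim2^{-j\beta}+u(2^j).\tag{12}
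$$

Let $\mathcal G_j$ be the event that $|\hat P/P-1|\le1/2$ at all clean scales among $2^j,\dots,2^{j+2K}$. By Lemma 2 and Markov's inequality, $\mathbb P(\mathcal G_j^c)\lesssim u(2^j)$. On $\mathcal G_j$, we have $\bar P(s)\asymp s^{2d}$ at $s=2^j$, and hence

$$
\max\Big\{s^\beta\sqrt{s/n},\ \frac{s^\beta(\sqrt{s/n}\,N(s)+\Gamma(s))}{\bar P(s)}\Big\}\asymp s^\beta u(s).
$$

On this event, (10) says that the left side is at least 1.

Recall that $s^\beta u(s)$ equals 1 at $s_H$ and that its ratio to $s^{\beta+1/2}$ is nondecreasing. Since $s_H$ is large, there are deterministic integers $j_0\le j_-\le j_+$, with $2^{j_\pm}\asymp s_H$, such that (10) fails on $\mathcal G_j$ for $j<j_-$ and holds on $\mathcal G_{j_+}$ for $j=j_+$. Therefore

$$
\mathbb P(\hat\jmath\notin[j_-,j_+])\lesssim\sum_{j=j_0}^{j_+}u(2^j)\lesssim u(s_H)=r(H).
$$

The sum is dominated by a geometric series because $u(s)/\sqrt s$ is nondecreasing. As $|\hat H-H|\le1$,

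$$
\mathbb E|\hat H-H|\le\mathbb P(\hat\jmath\notin[j_-,j_+])+\sum_{j=j_-}^{j_+}\mathbb E|\hat H_j-H| .
$$

The last sum has boundedly many terms, each $O(r(H))$ by (12). ∎

*Proof of Theorem 2(a).* We use the classical maximum periodogram statistic, applied to the wavelet coefficients:

$$
\Lambda=\max_{\omega\in n^{-1}\mathbb Z\cap[0,2]}\frac1{\sqrt s\,|\mathcal A|}\Big|\sum_{a\in\mathcal A}W^+(s,a)e^{-\mathrm i\omega a}\Big| .
$$

At each of these $2n+1$ frequencies, the contribution of $U+\xi^+$ is centered Gaussian with second moment $O(V/n)$, by Lemma 1. Its expected maximum modulus is $O(\sqrt{V\log n/n})$. By the triangle inequality, the expected maximum for $G^+$ is $O(\sqrt{\Gamma/s})=O(\delta s^p)$. The term $\zeta$ is negligible. So, with probability at least $1-\vartheta/2$, all terms other than $\psi_s*S$ contribute $O(\alpha(s))$, uniformly in $\omega$.

Under the null hypothesis, $\psi_s*S=0$. Under the alternative,

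$$
\psi_s*S(a)=\tfrac12A_k\sqrt s\,e^{\mathrm i(\omega_ka+\phi_k)}.
$$

At a grid frequency within $1/(2n)$ of $\omega_k$, this contributes at least $\frac12A_k\cos(1/12)\ge A_k/3$.

It remains to estimate the threshold. For $s<s_0$ put $\hat V=1$, which is comparable to $V+\Gamma$. Otherwise put

$$
\hat V=|\bar P(s)|+N(s)+\Gamma(s).
$$

With probability at least $1-\vartheta/2$, Lemma 2 bounds the errors at all clean scales entering $\bar P(s)$ by $C(\sqrt{s/n}\,V+\Gamma)$. The median lies between two clean values, and $s/n\le n^{-\gamma}$. On this event, $\hat V\asymp V+\Gamma$ for large $n$. Since $\Gamma\log n/n\lesssim\delta^2s^{2p}$, we obtain

$$
\hat\alpha^2:=\hat V\frac{\log n}n+\delta^2s^{2p}\asymp\alpha(s)^2 .
$$

Reject when $\Lambda>C'\hat\alpha$. Taking first $C'$ and then the constant $C$ of the theorem large enough proves the claim. ∎

### An information inequality

Assume now that the design is $R$-regular. Consider the following reference model:

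- $S=0$, and $X$ has density $f_0(\omega)=|\omega|^{-2d}$.
- Each noise series is stationary Gaussian with density $|\omega|^{-2\nu}$.
- The $g_i$ are independent centered Gaussian vectors with covariances $\tau\Pi_i$, where $\Pi_i$ projects onto polynomials of degree less than $p$ on $I_i$.

This model is admissible for every $\tau>0$ and every $\delta$. A lower bound obtained by averaging over these polynomials also holds for the worst deterministic polynomials.

Let $\Sigma_\tau$ be the covariance of all the data. Let $\mathcal B$ map a sequence on $[1,n]$ to its restrictions to the intervals $I_i$. The matrices

$$
J_\tau=\mathcal B^{\mathsf T}\Sigma_\tau^{-1}\mathcal B
$$

decrease, as $\tau\to\infty$, to a positive semidefinite limit $J$.

Write $T(h)=\int h(\omega)e_\omega e_\omega^*\,d\omega$ for the $n\times n$ Toeplitz matrix of $h$. Put $I^*=[1-n,2n]$ and $\kappa(t)=(1-\operatorname{dist}(t,[1,n])/n)_+$. In $x^*Jx$, a sequence $x$ on $\mathbb Z$ is restricted to $[1,n]$.

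**Lemma 3.** We have $J\preceq T(f_0)^{-1}$. For every sequence $x$ and every $s\ge1$,

$$
x^*Jx\lesssim\int|\widehat{\kappa x}(\omega)|^2|\omega|^{2d}d\omega,\tag{13}
$$

$$
x^*Jx\lesssim\frac1{N(s)}\sum_{k=0}^ps^{2k}\|\Delta^kx\|_{I^*}^2 .\tag{14}
$$

*Proof.* Let $T_I(h)$ be the Toeplitz matrix of a positive density $h$ on an interval $I$. If $v$ is finitely supported and agrees with $x$ on $I$, Parseval's identity and Cauchy–Schwarz give

$$
x^*T_I(h)^{-1}x=\sup_{z\ne0}\frac{|z^*x|^2}{z^*T_I(h)z}\le\frac1{4\pi^2}\int\frac{|\hat v|^2}{h}.\tag{15}
$$

Since $\Sigma_\tau\succeq\mathcal BT(f_0)\mathcal B^{\mathsf T}$, we have $J\preceq T(f_0)^{-1}$. Taking $v=\kappa x$ in (15) proves (13).

Let $C_i$ be the noise covariance of tree $i$. Then $\Sigma_\tau\succeq\bigoplus_i(C_i+\tau\Pi_i)$. For any polynomial $\pi_i$ of degree less than $p$, Cauchy–Schwarz gives, on $I_i$,

$$
x^*(C_i+\tau\Pi_i)^{-1}x\le(x-\pi_i)^*C_i^{-1}(x-\pi_i)+\|\pi_i\|_{I_i}^2/\tau .
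$$

Let $\tau\to\infty$ and apply (15) with

$$
v_i(t)=\big(1-\operatorname{dist}(t,I_i)/L_i\big)_+\,\big(x(t)-\pi_i(t)\big).
$$

Put $\sigma_i=\min(L_i,s)$. Since $|\omega|^{2\nu}\le\sigma_i^{-2\nu}(1+\sigma_i^2\omega^2)$,

$$
x^*Jx\lesssim\sum_i\sigma_i^{-2\nu}\big(\|x-\pi_i\|_{I_i^*}^2+\sigma_i^2\|\Delta(x-\pi_i)\|_{I_i^*}^2\big).
$$

If $L_i>s$, take $\pi_i=0$. If $L_i\le s$, choose $\pi_i$ so that the differences of $x-\pi_i$ of orders $0,\dots,p-1$ vanish at the left end of $I_i^*$. Repeated summation then gives

$$
\|\Delta^k(x-\pi_i)\|_{I_i^*}\le(3L_i)^{p-k}\|\Delta^px\|_{I_i^*},\qquad 0\le k\le p.
$$

In both cases the $i$-th term is at most

$$
C\sigma_i^{2p-2\nu}s^{-2p}\sum_{k=0}^ps^{2k}\|\Delta^kx\|_{I_i^*}^2 .
$$

Summing over $i$, and using $I_i^*\subset I^*$ and (8), proves (14). ∎

We need two estimates involving $\kappa$. From $\|\kappa\|_1\lesssim n$ and $\|\Delta^2\kappa\|_1\le4/n$,

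$$
|\hat\kappa(\lambda)|\lesssim n(1+n|\lambda|)^{-2},\qquad|\lambda|\le\pi+2 .\tag{16}
$$

Together with (13), this implies

$$
e_\omega^*Je_\omega\lesssim n(|\omega|+1/n)^{2d},\qquad|\omega|\le1.\tag{17}
$$

To check (17), we bound $\int|\hat\kappa(\lambda-\omega)|^2|\lambda|^{2d}d\lambda$. For $d\ge0$, use $|\lambda|^{2d}\le|\omega|^{2d}+|\lambda-\omega|^{2d}$. For $d<0$, split the integral at $|\lambda|=(|\omega|+1/n)/4$. Parseval's identity handles the outer part. On the inner part, $1+n|\lambda-\omega|\gtrsim1+n|\omega|$, so its contribution is at most $Cn(1+n|\omega|)^{-3}(|\omega|+1/n)^{2d}$.

### Lower bounds

We use the following standard facts [16]. If two laws have total variation distance $\mathrm{TV}$, the error probabilities of any test between them sum to at least $1-\mathrm{TV}$. If their parameters differ by $\eta$, any estimator has mean absolute error at least $\eta(1-\mathrm{TV})/2$ under one of them. The Kullback–Leibler and chi-square divergences satisfy $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$ and $\mathrm{TV}\le\frac12\sqrt{\chi^2}$.

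*Proof of Theorem 1(b).* Put $s=s_H$, $r=s^{-\beta}$ and $\eta=c_1r$, with $c_1>0$ small. Define

$$
f_1(\omega)=f_0(\omega)\max\{1,(s|\omega|)^{-2\eta}\}.
$$

This density satisfies (3) with exponent $d+\eta$ and $b=s^{-2\eta}$. Indeed, $b\in[1/2,1]$ for small $c_1$, because $s^{-\beta}\log s$ is bounded. The error in (3) vanishes for $|\omega|\le1/s$. Elsewhere it equals

$$
|\omega|^{2\eta}-s^{-2\eta}\le2\pi\eta\log(s|\omega|)\le(2\pi c_1/\beta)|\omega|^\beta\le B|\omega|^\beta .
$$

Let $h=f_1-f_0\ge0$. For $j\ge0$, put $s_j=2^js$, and let $h_j$ be the restriction of $h$ to $1/(2s_j)<|\omega|\le1/s_j$. (Within this proof, $s_0$ thus means $s$.) Then

$$
h_j\lesssim\eta_jf_0,\qquad \sup h_j\lesssim\eta_js_j^{2d},\qquad\text{where }\eta_j=\eta(j+1)4^{\eta j}.\tag{18}
$$

Since $u(s)=r$, one of the two terms of $u(s)$ is at least $r/2$.

*Case 1: $\Gamma(s)s^{-2d}\ge r/2$.* Let $Z$ be an independent centered Gaussian process with density $h$. By (18),

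$$
\mathbb E|\Delta^pZ(t)|^2\lesssim\sum_j\eta_js_j^{2d-2p-1}\lesssim\eta s^{2d-2p-1}\le2c_1\delta^2 .
$$

For small $c_1$, the choice $g_i=Z|_{I_i}$ satisfies (6). The model with density $f_0$ and these growth curves gives exactly the same law for the data as the model with density $f_1$ and $g_i=0$. Their exponents differ by $\eta$, so the worst-case error is at least $\eta/2$.

*Case 2: $r\rho(s)\sqrt{n/s}\le2$.* Replace $f_0$ by $f_1$ in the reference model. The covariance of the data increases by $\mathcal BT(h)\mathcal B^{\mathsf T}$. If $\lambda_k\ge0$ are the eigenvalues of $J_\tau^{1/2}T(h)J_\tau^{1/2}$, then

$$
\mathrm{KL}=\tfrac12\sum_k\big(\lambda_k-\log(1+\lambda_k)\big)\le\tfrac14\|J_\tau^{1/2}T(h)J_\tau^{1/2}\|_F^2 ,
$$

where $\|\cdot\|_F$ is the Frobenius norm. We bound the limit of this norm as $\tau\to\infty$.

Put $M_j=J^{1/2}T(h_j)J^{1/2}$. From $J\preceq T(f_0)^{-1}$ and (18), its operator norm is $O(\eta_j)$. This norm is also the supremum of $x^*Jx$ over

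$$
x(t)=\int e^{\mathrm i\omega t}\sqrt{h_j(\omega)}\,z(\omega)\,d\omega,\qquad\int|z|^2=1 .
$$

These sequences satisfy $\|\Delta^kx\|^2\lesssim\eta_js_j^{2d-2k}$. Applying (14) at scale $s_j$, and taking the smaller of the two bounds, gives

$$
\|M_j\|\lesssim\eta_j\rho(s_j).
$$

On the support of $h_j$, (14) gives $e_\omega^*Je_\omega\lesssim n/N(s_j)$. Combining this with (17) and $s\le n$,

$$
\operatorname{tr}M_j=\int h_j(\omega)\,e_\omega^*Je_\omega\,d\omega
\lesssim\eta_j\frac n{s_j}\min\Big\{\frac{s_j^{2d}}{N(s_j)},\Big(1+\frac{s_j}n\Big)^{2d}\Big\}
\lesssim\eta_j\frac n{s_j}\,\rho(s_j)\,4^{d_0j}.
$$

Now $\|M_j\|_F^2\le\|M_j\|\operatorname{tr}M_j$, and $\rho$ is nonincreasing. For $c_1\le(1/2-d_0)/4$, we obtain

$$
\|J^{1/2}T(h)J^{1/2}\|_F\le\sum_j\|M_j\|_F
\lesssim\eta\rho(s)\sqrt{n/s}\sum_j(j+1)2^{-(1/2-d_0-2\eta)j}\lesssim c_1 .
$$

Taking $c_1$ small and then $\tau$ large makes $\mathrm{KL}\le1/2$. Thus $\mathrm{TV}\le1/2$, and the worst-case error is at least $\eta/4$. ∎

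*Proof of Theorem 2(b).* Put $A=c\alpha(s)$. Since $\alpha(s)\lesssim s^p$, this amplitude is admissible.

Suppose first that $\delta^2s^{2p}\ge\alpha(s)^2/2$. A cycle of amplitude $A$ in the band has $p$-th difference at most $A(2/s)^p$, which is at most $\delta$ for small $c$. It can be moved from $S$ into every $g_i$ without changing the data, so no test distinguishes the two hypotheses.

Otherwise $A^2\le2c^2V(s)\log n/n$. Let $\lambda_1,\dots,\lambda_Q$ be the multiples of $2\pi/n$ in $[5/(4s),7/(4s)]$. Then $Q\asymp n/s\ge n^\gamma$. For real $z$, put $x(t)=\sum_kz_k\cos(\lambda_kt)$. Orthogonality over the three full periods in $I^*$ gives

$$
\|\Delta^jx\|_{I^*}^2\lesssim ns^{-2j}\|z\|^2,\qquad 0\le j\le p.
$$

Hence (14) gives $x^*Jx\lesssim n\|z\|^2/N(s)$.

We also apply (13). Frequencies $|\omega|\ge1/s$ contribute at most

$$
Cs^{2-2d}\|\Delta(\kappa x)\|^2\lesssim ns^{-2d}\|z\|^2 .
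$$

For $|\omega|<1/s$, (16) gives $|\widehat{\kappa x}(\omega)|^2\lesssim Qs^4n^{-2}\|z\|^2$. These frequencies contribute $O(s^{2-2d}n^{-1}\|z\|^2)$, which is smaller. Combining the bounds from (13) and (14),

$$
x^*Jx\lesssim n\|z\|^2/V(s).
$$

Let $M$ be the Gram matrix of the sequences $A\cos(\lambda_kt)$ with respect to $J_\tau$. For small $c$ and large $\tau$, the last inequality gives

$$
\|M\|\le\lambda:=\tfrac\gamma2\log n.
$$

Add one of these $Q$ cycles to the reference model, choosing its index and sign uniformly at random. Gaussian integration gives the chi-square divergence of this mixture from the reference law:

$$
\chi^2=\frac1{Q^2}\sum_{k,l}(\cosh M_{kl}-1)
\le\frac{\cosh\lambda}{Q^2\lambda^2}\sum_{k,l}M_{kl}^2
\le\frac{e^\lambda}Q\lesssim n^{-\gamma/2}.
$$

For large $n$ the total variation distance is below $\vartheta$, which proves the claim. ∎

## V. Conclusion

We have obtained matching upper and lower bounds for estimating the Hurst exponent and detecting cycles from overlapping tree ring series. With polynomial growth curves, finite segments increase the low-frequency noise by an amount we have determined, and the correlation structure remains recoverable. With more flexible curves, part of the slow signal cannot be identified, however many trees are sampled.

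The results concern the signal common to all trees, which is assumed to affect them with equal sensitivity. Its relation to temperature requires separate calibration. The procedures adapt to $H$, but take $\beta$, $\nu$, $\delta$ and the other class constants as given. The constants in the bounds have not been optimized, and no data were analyzed. The values reported in [1] are therefore neither confirmed nor rejected here; applying the method to those sites would require the individual ring width series.

## References

1. P. K. Panigrahi, P. Manimaran, P. Anantha Lakshmi and R. R. Yadav, arXiv:nlin/0604002 (2006).
2. P. Abry, G. Didier and H. Li, "Two-step wavelet-based estimation for mixed Gaussian fractional processes," arXiv:1607.05167.
3. T. Deschatre, M. Hoffmann and M. Rosenbaum, "Rainfall is rough," arXiv:2607.27099 (2026).
4. J. Ludescher, A. Bunde, U. Büntgen and H. J. Schellnhuber, Clim. Dyn. **55**, 3017 (2020).
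5. M. Y. McPartland, A. M. Dolman and T. Laepple, "Separating common signal from proxy noise in tree rings," Geophys. Res. Lett. **51** (2024).
6. E. R. Cook, K. R. Briffa, D. M. Meko, D. A. Graybill and G. Funkhouser, The Holocene **5**, 229 (1995).
7. K. R. Briffa et al., Clim. Dyn. **7**, 111 (1992).
8. T. M. Melvin and K. R. Briffa, Dendrochronologia **26**, 71 (2008).
9. M. R. Schofield, R. J. Barker, A. Gelman, E. R. Cook and K. R. Briffa, J. Am. Stat. Assoc. **111**, 93 (2016); arXiv:1510.02557.
10. L. Giraitis, P. M. Robinson and A. Samarov, J. Time Ser. Anal. **18**, 49 (1997).
11. E. Moulines, F. Roueff and M. S. Taqqu, J. Time Ser. Anal. **28**, 155 (2007).
12. C. M. Hurvich, E. Moulines and P. Soulier, Econometrica **73**, 1283 (2005).
13. A. Gloter and M. Hoffmann, Ann. Statist. **35**, 1947 (2007); arXiv:0711.3342.
14. A. McCloskey and P. Perron, Econometric Theory **29**, 1196 (2013).
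15. T. C. Peterson, T. R. Karl, P. F. Jamason, R. Knight and D. R. Easterling, J. Geophys. Res. **103**, 25967 (1998).
16. A. B. Tsybakov, *Introduction to Nonparametric Estimation* (Springer, 2009), Chap. 2.
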